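# Collars and Seidel's Spectral Sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** D. Wang constructed the Fukaya–Seidel category of a tame Landau–Ginzburg model from the complex gradient flow equation. His main theorem gives a Koszul duality between stable and unstable thimbles, a geometric description of Seidel's spectral sequence, and a wall-crossing formula. We give a short proof of this theorem. A long collar, inserted along one boundary component of the discs, exhibits the corresponding object as an iterated extension of parallel thimbles. All three statements then reduce to the Yoneda lemma and the count of one constant triangle.

## 1. Introduction

### 1.1. Motivation: two spectral sequences

Let $W=L+iH:M\to\mathbb C$ be a tame Landau–Ginzburg model (Definition 2.1) whose critical points satisfy $H(x_1)<\dots<H(x_m)$. Each $x_n$ has a stable thimble $S_n$ and an unstable thimble $U_n$. We work over a field $\mathbb F$ of characteristic 2, and $X,Y\subset M$ are compact exact graded Lagrangian submanifolds.

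For Lefschetz fibrations, Seidel [Sei08, Corollary 18.27] deduced from his generation theorem a spectral sequence
$$\bigoplus_n HF^*(U_n,Y)\otimes HF^*(X,S_n)\ \Longrightarrow\ HF^*(X,Y).\tag{1.1}$$
Wang [Wan22] found a geometric source for it. Let $CF_R(X,Y)$ be the Floer complex of
$$\partial_tP+J\partial_sP+\nabla H=0\ \text{ on }\mathbb R\times[0,R],\qquad P(t,0)\in X,\quad P(t,R)\in Y.\tag{1.2}$$
The equation is made regular by a Hamiltonian perturbation whose $C^1$-norm, and whose distance from the boundary, are bounded independently of $R$. For large $R$, each generator lingers near one critical point $x_j$ and has action $R\,H(x_j)+O(1)$. The generators with $j\ge n$ therefore span a subcomplex $CF_R^{(n)}$. This is the *geometric filtration*.

### 1.2. Main results

A variant of (1.2), recalled in Sections 2 and 4, defines a directed $A_\infty$-category with objects
$$U_m\prec\dots\prec U_1\prec X\prec S_1\prec\dots\prec S_m\prec Y.\tag{1.3}$$
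Let $\mathscr A$ and $\mathscr B$ be the full subcategories on the $S_k$ and on the $U_j$. The remaining morphism spaces define a bimodule $\Delta={}_{\mathscr A}\Delta_{\mathscr B}$, a left $\mathscr A$-module ${}_{\mathscr A}X$, and a right $\mathscr B$-module $Z_{\mathscr B}=\hom(-,Z)$ for each object $Z$.

Write $\mathscr P$ and $\mathscr Q$ for the dg categories of finite, strictly unital left $\mathscr A$-modules and right $\mathscr B$-modules. For $N\in\mathscr Q$, let $F^nN$ be the submodule formed by the spaces $N(U_j)$ with $j\ge n$. The subcomplexes $\hom_{\mathscr Q}(X_{\mathscr B},F^nY_{\mathscr B})$ form the *algebraic filtration*, which induces Seidel's spectral sequence.

**Theorem 1.1** ([Wan22, Theorems 1.7 and 1.9]). *For every tame $(M,W)$, all $X,Y$ as above, and every choice of auxiliary data:*

1. *$\Delta$ induces a cohomologically full and faithful functor $\mathscr A\to\mathscr Q$.*
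2. *For $R\gg1$ there is a quasi-isomorphism $CF_R(X,Y)\to\hom_{\mathscr Q}(X_{\mathscr B},Y_{\mathscr B})$ that restricts to a quasi-isomorphism $CF_R^{(n)}\to\hom_{\mathscr Q}(X_{\mathscr B},F^nY_{\mathscr B})$ for every $n$. In particular, the two spectral sequences are isomorphic from $E_1$ on.*
3. *The natural map $X_{\mathscr B}\to\hom_{\mathscr P}({}_{\mathscr A}X,\Delta)$ is a quasi-isomorphism in $\mathscr Q$.*

### 1.3. The idea of Theorem 1.1

The proof in [Wan22] stretches a neck that runs through the interior of each disc and separates the stable labels from the unstable ones. Keeping such necks consistent over the associahedra requires quadratic differentials, metric ribbon trees and stretching maps.

We stretch next to the boundary, for one object $Z$ at a time. Pretend that $Z$ is a thimble with a prescribed direction $\varphi$. Its boundary component then carries a half-plane. Cut this half-plane at distance $R$ and close it with the true boundary condition of $Z$. This commutes with gluing of discs, so consistency is automatic. For large $R$, the object $Z$ becomes an iterated extension of thimbles of direction $\varphi$ (Proposition 5.1).

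We use this twice. With $\varphi\equiv0$ modulo $2\pi$, it shows that a slight rotation of $U_n$ is an isomorphism. With $\varphi=\pi$, it then reduces the theorem to the Yoneda lemma.

We never compute the maps between different steps of the extension. Consequently, only a *constant* trajectory has to be glued across the collar, and this is one application of the contraction principle.

### 1.4. Relation with earlier work

The framework and the action filtration are Wang's. They follow proposals of Haydys [Hay15] and Gaiotto–Moore–Witten [GMW15], and a suggestion of Donaldson [Sei08, Remark 18.28]. Gluing across a long neck was proposed in [GMW15] and carried out in [Wan22, §11]. Lemma 5.2 is a variant with a shorter proof.

The energy identity and the use of Trudinger's inequality in Section 3 also come from [Wan22]. The isoperimetric inequality was used for a related compactness problem in [FJY18]. Decomposing a Lagrangian into one disc for each intersection point is the idea behind generation by cocores [CDGG24]; see also [GPS24].

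We take the definitions from [Wan22], but none of its lemmas. The estimates, the existence of auxiliary data and the invariance that we need are proved below. We assume the standard Floer theory listed in Section 4.1, without which the objects in Theorem 1.1 would not be defined. We do not treat the extension to non-compact Lagrangians in [Wan22, §13].

### 1.5. Outline of the paper

Section 2 sets up the equation, Section 3 proves compactness, and Section 4 defines the categories. Section 5 contains the collar construction. Theorem 1.1 is deduced in Section 6.

## 2. The Floer Equation on Polygons

### 2.1. Tame Landau–Ginzburg models

**Definition 2.1.** Let $(M,J,\omega)$ be a complete Kähler manifold of bounded geometry, with $\omega=d\lambda$ and $2c_1=0$. Let $W=L+iH$ be a holomorphic Morse function with distinct critical values. The pair is *tame* if some proper function $\psi:M\to[1,\infty)$ with $|\nabla\psi|\le1$ satisfies
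$$C^{-1}\psi\le1+|\nabla L|\le Ce^{C\psi}.\tag{2.1}$$

Complex numbers act on $TM$ through $J$. Thus $\nabla H=i\nabla L$ and $dW(z\nabla L)=z|\nabla L|^2$.

An angle $\theta$ is *admissible* if $\operatorname{Im}(e^{-i\theta}W)$ is injective on the critical set. The thimble $\Lambda_{q,\theta}$ is the stable manifold of $\operatorname{Re}(e^{-i\theta}W)$ at $q$. Its *ray* is $W(q)+\mathbb R_{\ge0}e^{i\theta}$.

A *label* $Z$ is a thimble with admissible angle $\theta(Z)$, or a compact exact graded Lagrangian with an auxiliary angle $\theta(Z)$. A list $Z_0\prec\dots\prec Z_d$ is *ordered* if
$$\theta(Z_0)>\dots>\theta(Z_d)>\theta(Z_0)-2\pi.$$
We allow at most two compact labels in a list. If there are two, their angles must differ by $\pi$.

Let $\theta_\star\in(0,\pi]$ be maximal such that $[0,\theta_\star)$ consists of admissible angles. In (1.3) we have $\theta(X)=\pi$, $\theta(Y)=0$, $S_k=\Lambda_{x_k,\theta_k}$ and $U_j=\Lambda_{x_j,\eta_j}$, where
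$$0<\theta_m<\dots<\theta_1<\theta_\star,\qquad \pi<\eta_1<\dots<\eta_m<\pi+\theta_\star .$$

### 2.2. Phase functions

Let $\Sigma$ be a Riemann surface, $\sigma$ a complex 1-form on it, and $K$ a 1-form with values in smooth $C^1$-bounded functions on $M$. The Floer equation for $P:\Sigma\to M$ is
$$(dP-\sigma\nabla L-J\nabla K)^{0,1}=0.\tag{2.2}$$
A *phase function* is a map $\Xi:\Sigma\to\mathbb C$ such that, in holomorphic coordinates $t+is$,
$$-\det D\Xi>\tfrac12|b|^2,\qquad b:=(\sigma-d\Xi)(\partial_t)+i(\sigma-d\Xi)(\partial_s).\tag{2.3}$$

The basic example has $\sigma=-e^{i\alpha(s)}ds$ and $K=K_s\,ds$. It gives the *$\alpha$-instanton equation*
$$\partial_tP+J\big(\partial_sP+e^{i\alpha(s)}\nabla L\big)+\nabla K_s=0.\tag{2.4}$$
Let $\gamma'(s)=-e^{i\alpha(s)}$. Then $g(t)+\gamma(s)$ is a phase function exactly when $g'(t)\in\mathbb D_{\alpha(s)}$ for all $t$ and $s$, where
$$\mathbb D_\alpha=\{z:|z+ie^{i\alpha}|<1\}.$$
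If $\alpha$ ranges over a closed interval of length less than $\pi$, these discs have a common point, and their intersection equals that of the two extreme discs.

For a label $Z$ of angle $\theta$, put $\mathbb D(Z)=\mathbb D_\theta$ if $Z$ is a thimble. If $Z$ is compact, let $\mathbb D(Z)$ be the half-plane $\{\operatorname{Im}(e^{-i\theta}z)<0\}\supset\mathbb D_\theta$.

### 2.3. Floer data and polygons

**Definition 2.2.** A *Floer datum* for $Z_0\prec Z_1$ consists of:

- an interval $I$, namely $[0,w]$ prolonged to $-\infty$ if $Z_0$ is a thimble and to $+\infty$ if $Z_1$ is a thimble;
- coefficients $\alpha(s),K_s$ on $I$, with $K_s=0$ outside $[0,w]$, $\alpha=\theta(Z_0)-\pi$ for $s<0$, and $\alpha=\theta(Z_1)$ for $s>w$;
- a vector $\nu$ lying in $-\mathbb D(Z_0)$, in $\mathbb D(Z_1)$ and in every $\mathbb D_{\alpha(s)}$.

A *soliton* is a $t$-independent solution of (2.4). It must tend to the relevant critical point at an infinite end of $I$, and lie on the relevant Lagrangian at a finite end. Equation (2.4) is the downward gradient flow of
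$$\operatorname{Act}(p)=-\int_Ip^*\lambda+\int_I\big(\operatorname{Im}(e^{-i\alpha}W(p))+K_s(p)\big)\,ds .$$
Here the limiting values of the second integrand are subtracted on $s<0$ and $s>w$. At finite ends one includes the usual terms from the primitives of $\lambda$ on the Lagrangians.

**Definition 2.3.** Fix an ordered list $Z_0,\dots,Z_d$ with $d\ge1$, and Floer data for the pairs $(Z_{k-1},Z_k)$ and $(Z_0,Z_d)$. A *polygon* is a simply connected surface $\Sigma$ with $(\sigma,K,\Xi)$ as in Section 2.2. Outside a compact set it consists of the following parts, arranged like the punctures and boundary arcs of a $(d+1)$-pointed disc.

- Each pair has an *end* $\{t\ge t_0\}\times I$, or $\{t\le-t_0\}\times I$ for the output pair $(Z_0,Z_d)$. There the equation is (2.4), and $\Xi=\nu t+\gamma(s)+c$ for a constant $c$.
- Each thimble $Z$, of angle $\theta$, has a *side* $\mathbb R\times[s_0,\infty)$. There the equation is (2.4) with $\alpha=\theta$ and $K=0$, and $\Xi=g(t)-e^{i\theta}s$ with $g'\in\mathbb D(Z)$. The side overlaps an adjacent end by $(t,s)\mapsto(t+\text{const},s+w)$ if $Z$ is the second label of that end, and by $(t,s)\mapsto(\text{const}-t,-s)$ if it is the first.
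- Each compact label $Z$ has a boundary arc, which $\Xi$ maps to a curve $g$ with $g'\in\mathbb D(Z)$.

A *solution* satisfies (2.2) and maps boundary arcs to the Lagrangians. It converges exponentially to solitons along the ends, and to $q$ along the side of $\Lambda_{q,\theta}$. We use conformal metrics equal to $dt^2+ds^2$ on ends and sides.

Two polygons can be glued along matching ends, after translating one phase function. A *choice of data* for an ordered list consists of a Floer datum for each pair, and a family of polygons for each sublist of $d+1\ge3$ labels. The family is parametrized by the interior of the $(d-2)$-dimensional associahedron. Near the boundary it is obtained by gluing the lower families.

The data of [Wan22, §§8, 12, 13] are of this kind. Our sides are the planar ends of that paper, and $\nu$ is its $-i\epsilon e^{i\beta}$. There $Y$ is listed first, with angle $2\pi$, and is moved to the last place by dualizing. This only rotates the labels of the same polygons.

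**Lemma 2.4.** *Fix labels and Floer data. A family of polygons given near the (possibly empty) boundary of a compact parameter manifold extends over the whole manifold. This remains true if, for some thimble $Z$, we replace $\mathbb D(Z)$ by a smaller open convex set containing the velocities prescribed by the adjacent ends.*

*Proof.* Continue $\Xi$ across each boundary arc by the formula $g(t)-e^{i\theta}s$. It becomes a proper local homeomorphism between planes, hence a homeomorphism. We may therefore regard $\Sigma$ as a region in $\mathbb C$, with $\Xi$ the inclusion.

The *asymptotic data* of a polygon are the constants $c$ and the curves $g$. We write boundary arcs as graphs over the line perpendicular to $e^{i\theta}$. These data obey three conditions:

- each $g'$ lies in its convex set;
- for large $|t|$, each $g$ runs along the edge of the adjacent end, with the prescribed velocity in the case of a side;
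- if there are two boundary arcs, a specified one lies above the other as a graph.

These conditions are convex. They can be met, because the sets constraining $g'$ are open, so that $g$ can drift from a line to any parallel one. Hence the asymptotic data extend over the parameter manifold.

Any asymptotic data define a union of ends and sides with a proper local diffeomorphism $\Xi$ to $\mathbb C$. The direction of each end lies between the directions $-e^{i\theta(Z)}$ of its two labels, and these go once around the circle. So $\Xi$ is injective far out. This prescribes the complex structure, $\sigma^{0,1}$ and $K$ outside a large disc, which can be chosen uniformly in the parameter.

Inside that disc, (2.3) is a pointwise condition. The complex structure ranges over a disc, and for each choice $\sigma^{0,1}$ ranges over a disc. The form $K$ is unconstrained. We are thus extending a section of a bundle with contractible fibres, which is possible. ∎

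By induction on $d$, choices of data exist, and a choice made for some sublists (and all their sublists) extends to the whole list.

## 3. Compactness

### 3.1. The energy estimate

Put $u=|dP|^2+|\nabla L(P)|^2$, $A_t=\partial_tP-(\partial_t\Xi)\nabla L$ and $A_s=\partial_sP-(\partial_s\Xi)\nabla L$. Expanding gives
$$\omega(A_t,A_s)\,dt\wedge ds=d\big(P^*\lambda+\operatorname{Im}(W(P)\,d\bar\Xi)\big)+\det D\Xi\,|\nabla L|^2\,dt\wedge ds .$$
Equation (2.2) says that $A_t+JA_s$ equals $b\nabla L$, up to a bounded term supported in $\operatorname{supp}K$. Moreover $|A_t|^2+|A_s|^2=|A_t+JA_s|^2+2\omega(A_t,A_s)$. By (2.3), every compact domain $\Omega$ therefore satisfies
$$C^{-1}\int_\Omega u\le\oint_{\partial\Omega}\big(P^*\lambda+\operatorname{Im}(W(P)\,d\bar\Xi)\big)+C\operatorname{Area}(\Omega\cap\operatorname{supp}K).\tag{3.1}$$

Fix a choice of data. The *thin part* of a polygon consists of its ends and of the necks created by gluing. The rest is the *thick part*. It has boundedly many pieces, drawn from compact families, and each piece meets a side in a bounded range of $t$. Translation-invariant strips are entirely thin.

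**Lemma 3.1.** *There is a constant $C$ such that every solution with output $p_0$ and inputs $p_1,\dots,p_d$ satisfies*
$$\int_{\rm thick}u+\int_{\rm thin}|\partial_tP|^2+\sup_{[t,t+1]\times I\subset{\rm thin}}\int_{[t,t+1]\times I}u\ \le\ C\Big(\operatorname{Act}(p_0)-\sum_{k\ge1}\operatorname{Act}(p_k)+C\Big).$$

*Proof.* Apply (3.1) to each thick piece, truncated far out on its sides. The slices bordering the thin part contribute their actions, with signs. The subtracted limiting values cancel in pairs.

The truncating segment on the side of $\Lambda_{q,\theta}$ contributes, in the limit, $\pm\int\operatorname{Im}(W(q)\,d\bar g)$ over a bounded range of $t$. On a boundary arc, $P^*\lambda$ is absorbed by the primitives, and $W$ is bounded because the Lagrangian is compact. So these terms are bounded.

On the thin part the action decreases at the rate $\int|\partial_tP|^2ds$. Summing bounds the first two terms. For the third, apply (3.1) to $[t,t+1]\times I$. ∎

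### 3.2. The local compactness lemma

We use two classical facts in dimension two [GT01, Theorems 7.15 and 7.19]. By Trudinger's inequality, a $W^{1,2}$-bound on $f$ over a disc bounds $e^{f}$ in every $L^p$ with $p<\infty$. By Morrey's lemma, an estimate $\int_{B(z,r)}|df|^2\le Cr^\mu$ with $\mu>0$, for all small discs, gives a uniform Hölder bound on $f$.

**Lemma 3.2.** *Let $P_i$ solve (2.2) on a disc, or on a half-disc with boundary in a compact exact Lagrangian. Assume that the coefficients converge smoothly, that $|\nabla K|$ is uniformly bounded, and that $\int u(P_i)$ is bounded. Then a subsequence converges in $C^\infty_{loc}$.*

*Proof.* Write $P=P_i$. By (2.1), $f=\psi\circ P$ is bounded in $W^{1,2}$. Trudinger's inequality and (2.1) bound $\nabla L(P)$ in $L^4$. Hence $\bar\partial P:=\partial_tP+J\partial_sP$ is bounded in $L^4$.

Let $E(r)=\int_{B(z,r)}|dP|^2$, and let $\ell(r)$ be the length of $P(\partial B(z,r))$. Since $|dP|^2=|\bar\partial P|^2+2\omega(\partial_tP,\partial_sP)$, we have
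$$E(r)\le2\int_{B(z,r)}P^*\omega+Cr.$$
If $\ell(r)$ is below a fixed constant, bounded geometry lets us fill the loop by a disc of area at most $C\ell^2$. Exactness then gives $\int P^*\omega\le C\ell^2$. Otherwise $E\le C\ell^2$ holds trivially, since $E$ is bounded.

As $\ell^2\le2\pi rE'$, in both cases $E\le C_1rE'+Cr$, with $C_1\ge2$. Integrating gives $E(r)\le Cr^{1/C_1}$. The same argument applies to half-discs centred on the boundary, after closing the arc inside the Lagrangian.

By Morrey's lemma $f$ is locally uniformly bounded. Since $\psi$ is proper, the $P_i$ locally take values in a fixed compact set. Morrey's lemma now makes them equicontinuous, and elliptic bootstrapping finishes the proof. ∎

### 3.3. Decay in the spatial direction

**Lemma 3.3.** *Let $\theta$ be admissible and $E>0$. There are $C,\zeta>0$ with the following property. Suppose that $P$ solves (2.4) with $\alpha=\theta$ and $K=0$ on $\mathbb R\times[0,R]$, where $R\le\infty$, and that*
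$$\int|\partial_tP|^2\le E,\qquad\int_{[t,t+1]\times[0,R]}u\le E\quad\text{for all }t.$$
*Then there is a critical point $q$ such that $\operatorname{dist}(P,q)+|dP|\le Ce^{-\zeta\min(s,R-s)}$ whenever $\min(s,R-s)\ge C$.*

*Proof.* *Step 1.* Choose small disjoint balls $O(q)$ about the critical points on which $\operatorname{dist}(\cdot,q)\le C|\nabla L|$. Use the phase function $-ie^{i\theta}t-e^{i\theta}s$.

Suppose that $P$ maps $\partial B(z,r)$ into $O(q)$. In (3.1) we may replace $W$ by $W-W(q)$, and $\lambda$ by a local primitive vanishing at $q$. The boundary integrand is then at most $Cu$. So $G(r)=\int_{B(z,r)}u$ satisfies
$$G(r)\le CG'(r).\tag{3.2}$$

*Step 2.* We claim that a solution on the whole plane with these two bounds is a constant at a critical point. Take a limit of its translates by points tending to infinity (Lemma 3.2). This limit has $\partial_tP=0$, so it is a gradient line of finite energy, joining two critical points. The function $\operatorname{Im}(e^{-i\theta}W)$ is constant along it. By admissibility the two critical points coincide, and the line is constant.

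Hence $P$ maps the complement of a large disc into a single $O(q)$, and (3.2) holds for all large $r$. But $G$ grows at most linearly. Therefore $G=0$.

*Step 3.* By Step 2 and Lemma 3.2, there is a $C$ such that every $P$ as in the statement maps $\{C\le s\le R-C\}$ into a single $O(q)$. Integrating (3.2) over the discs in this region gives $G(2)\le C(1+r)e^{-r/C}$, where $r=\min(s,R-s)-C$. Lemma 3.2 bounds the derivatives of $P$, so interpolation gives the pointwise estimate. ∎

Lemma 3.1 supplies the hypotheses of Lemma 3.3 on every side. Thus solutions with fixed limits stay in a compact set, decay uniformly along the sides, and subconverge up to breaking. Applied to constant trajectories, the same lemmas show that solitons form a compact set.

## 4. Fukaya–Seidel Categories

### 4.1. Construction

Far out on a side, the linearized equation is a small perturbation of
$$D=\partial_t+J\partial_s+A,\qquad A=\operatorname{Hess}_q\operatorname{Im}(e^{-i\theta}W).$$
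Since $A$ anticommutes with $J$, we have $D^*D=-\partial_t^2-\partial_s^2+A^2$, and $D$ is invertible on the plane. Given Section 3, the following standard facts therefore hold as in [Sei08, §§8–12].

- The linearized operators at nondegenerate limits are Fredholm, and the index is determined by the degrees of the solitons.
- Arbitrarily small perturbations of $K$ make all solitons nondegenerate and all moduli spaces regular.
- Gluing along ends describes the boundaries of the one-dimensional moduli spaces.

So a regular choice of data defines a directed $A_\infty$-category. For $Z\prec T$, the space $\hom(Z,T)$ is spanned by solitons, and $\mu^d$ counts rigid solutions. Strict units are added formally. We write $HF(Z,T)$ for the cohomology.

We grade thimbles as in [Wan22], giving $T_q\Lambda_{q,\theta}$ the phase $(\dim_{\mathbb C}M)\,\theta/2\pi$. A constant soliton then has degree 0, by the Maslov index computation in [Sei08, Example 11.20].

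### 4.2. Invariance

**Proposition 4.1.** *Suppose that two choices of data agree on all sublists not containing $Z$. Then the two categories are full subcategories of one directed $A_\infty$-category, in which the second copy $Z'$ of $Z$ immediately follows the first. We have $\hom(Z,Z')=\mathbb F\cdot\mathbf 1$, and multiplication by $\mathbf 1$ on either side is a quasi-isomorphism on morphisms from or to any other object.*

*Proof.* Consider a sublist containing both $Z$ and $Z'$. Parametrize it by its own associahedron, but use polygons in which the end $(Z,Z')$ is omitted and the two labels share one side or boundary arc.

Since $Z$ and $Z'$ are consecutive, this pair never labels a neck. So gluing prescribes the family near the boundary, and Lemma 2.4 extends it. Counting rigid solutions defines the operations with an entry $\mathbf 1$, and the $A_\infty$-relations hold as before.

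Sublists of length three give continuation maps. The composite of two opposite continuation maps is homotopic to the map defined by the glued polygon. Lemma 2.4 connects that polygon to the translation-invariant strip, so the composite is homotopic to the identity. ∎

Changing one label at a time shows that the groups $HF$ and their products do not depend on the data.

**Remark 4.2.** The angle of a compact label $Z$ enters the data only through an open condition. By Proposition 4.1 and connectedness, $Z_{\mathscr B}$ is therefore independent of that angle up to quasi-isomorphism.

### 4.3. Two computations

**Lemma 4.3.**

(a) *If the rays of two thimbles are disjoint, their Floer cohomology vanishes.*

(b) *If two thimbles have the same critical point, their Floer cohomology is $\mathbb F\cdot e$ with $\deg e=0$. For three such thimbles, $e\cdot e=e$.*

*Proof.* Take $\alpha$ monotone and $K=0$. A soliton from $q_0$ to $q_1$ satisfies
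$$W(q_0)-W(q_1)=\int e^{i\alpha(s)}|\nabla L|^2ds .$$
The right side lies in the strictly convex cone spanned by $-e^{i\theta(Z_0)}$ and $e^{i\theta(Z_1)}$. So the rays meet, which proves (a). If $q_0=q_1$, the soliton must be constant.

Now take a strip or triangle with $K=0$ and all labels at $q$. Use (3.1) with $W-W(q)$ in place of $W$. The boundary terms vanish at infinity, so every solution is constant.

The linearization at the constant is the same equation for the quadratic model on $T_qM$. The same argument shows that it is injective. It has index zero, so it is invertible. Thus the constant soliton is nondegenerate, and the constant triangle is the only solution and is regular. ∎

Let $j\ne k$, and take thimbles at $x_j$ and $x_k$ with angles in $[\pi,\pi+\theta_\star)$ and $[0,\theta_\star)$ respectively, modulo $2\pi$. Their rays are disjoint, since an intersection would give $W(x_k)-W(x_j)$ an admissible argument. In particular,
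$$HF(U_j,S_k)=\mathbb F\ \text{ if }j=k,\qquad HF(U_j,S_k)=0\ \text{ otherwise}.\tag{4.1}$$

## 5. The Geometric Filtration

### 5.1. Collars

Fix an ordered list, a label $Z$ in it of angle $\theta$, and data for all sublists not containing $Z$. Let $\varphi$ be an admissible angle with $|\varphi-\theta|<\pi$, such that the list stays ordered when $Z$ is replaced by $\Lambda_n:=\Lambda_{x_n,\varphi}$. If $Z$ is compact, we require $\varphi=\theta$. The numbers $h_n=\operatorname{Im}(e^{-i\varphi}W(x_n))$ are distinct.

Extend the data to the list containing $\Lambda_n$, using monotone functions $\alpha$ for the new pairs. Arrange that $g'\in\mathbb D_\varphi\cap\mathbb D_\theta$ on the side of $\Lambda_n$. This is possible by Lemma 2.4, because for each new pair the three relevant angles lie in an interval of length less than $\pi$. Data depend only on angles, so we use the same choice for all $n$, regular for each.

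Next choose a *cap*. This is a Floer datum for the pairs $(\Lambda_{x_n,\varphi+\pi},Z)$, the same for all $n$, with $\alpha$ monotone from $\varphi$ to $\theta$ and with nondegenerate solitons. Let $\mathcal V$ be the finite set of its solitons, for all $n$ together. Write $n(v)$ for the index of the critical point at which $v$ starts. Order $\mathcal V$ first by $h_{n(v)}$ and then by action, breaking ties arbitrarily.

In every polygon and strip, cut the side of $\Lambda_n$ at $s=R$ and attach the part $s\ge0$ of the cap equation. We call $\{s_0\le s\le R\}$ the *collar*. The phase function continues over the cap as $g(t)+\gamma(s)$, by our condition on $g'$.

The result is a choice of data for the original list. We make it regular by perturbations of $K$ that tend to zero as $R\to\infty$, and denote the resulting object by $Z_R$. The constant in Lemma 3.1 is independent of $R$, because the collar adds no support to $K$ and affects the boundary terms only through the actions.

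**Proposition 5.1.** *For large $R$ there are identifications, ignoring degrees,*
$$\hom(T,Z_R)=\bigoplus_{v\in\mathcal V}\hom(T,\Lambda_{n(v)}),\qquad\hom(Z_R,T)=\bigoplus_{v\in\mathcal V}\hom(\Lambda_{n(v)},T).$$
*Call $v$ the* type *of its summand. A matrix coefficient of an operation involving $Z_R$ has two entries adjacent to $Z_R$. Denote their types as follows:*

- *$v_+$ for an input from $\hom(T,Z_R)$ or an output in $\hom(Z_R,T)$;*
- *$v_-$ for an output in $\hom(T,Z_R)$ or an input from $\hom(Z_R,T)$.*

*The coefficient vanishes if $v_-<v_+$. If $v_-=v_+=v$, it equals the corresponding coefficient for $\Lambda_{n(v)}$.*

In the coordinates of the collar, $v_\pm$ is the type at $t\to\pm\infty$.

### 5.2. Gluing a constant trajectory

Fix $v\in\mathcal V$ and put $n=n(v)$. Let $P$ be a solution for the label $\Lambda_n$ of one of three kinds: a constant trajectory at a soliton, a strip of index one, or a rigid solution in a family of polygons.

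Define $P_R$ by replacing $P$ with $v(s-R)$ on the part $s\ge3R/4$ of the collar and on the cap. On $R/4\le s\le3R/4$, interpolate in a chart at $x_n$.

For sections along $P_R$, let $\|\cdot\|_1$ and $\|\cdot\|_0$ be the *suprema over all unit balls* of the $W^{1,4}$ and $L^4$ norms. With these norms we need not know the limiting solitons in advance.

Write the equation for $\exp_{P_R}\xi$ as $\mathcal F_R(\xi)=0$, using a metric for which the Lagrangian boundary condition of each arc is totally geodesic near that arc. For a strip of index one, append an equation $\ell(\xi)=0$, where $\ell$ is a compactly supported linear functional with $\ell(\partial_tP)\ne0$. For a family, include the parameter among the unknowns, identifying nearby polygons by maps that act on the sides by reparametrizing $t$.

**Lemma 5.2.** *There is an $\epsilon>0$ such that, for large $R$, the map $\mathcal F_R$ has exactly one zero with $\|\xi\|_1\le\epsilon$. This zero is regular, and its norm tends to $0$ as $R\to\infty$.*

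*Proof.* Both $P$ and $v$ decay to $x_n$, so $\|\mathcal F_R(0)\|_0\to0$. The maps $P_R$ have bounded derivatives and lie in a fixed compact set. Hence $d\mathcal F_R$ is Lipschitz near $0$, uniformly in $R$; this is the local estimate [MS12, Proposition 3.5.3] applied on each unit ball. By the contraction principle, it suffices to invert $D_R=d\mathcal F_R(0)$ with a uniform bound.

Let $D_1$ be the linearization at $P$, augmented as above. Let $D_2$ be the linearization at the constant trajectory $v$. Both are invertible from $W^{1,4}$ to $L^4$, by regularity and nondegeneracy.

They are also invertible in our norms, by the Combes–Thomas argument. Conjugation by the weight $e^{-\delta\operatorname{dist}(z,\cdot)}$ changes them by $O(\delta)$, uniformly in $z$. Here the finite-dimensional summands are weighted at a base point, and we use that the parameter derivatives decay exponentially. For small fixed $\delta$, the conjugated operators thus have uniformly bounded inverses. Our norms are equivalent to the suprema over $z$ of the weighted norms, which proves the claim.

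Choose $\chi_1+\chi_2=1$, changing on $2R/5\le s\le3R/5$, with $\chi_2=1$ on the cap. Choose $\beta_i$ equal to $1$ on $\operatorname{supp}\chi_i$, with $\beta_1=0$ for $s\ge4R/5$ and $\beta_2=0$ for $s\le R/5$. All four functions can be taken with slope $O(1/R)$. Put
$$Q_R=\beta_1D_1^{-1}\chi_1+\beta_2D_2^{-1}\chi_2,$$
assigning the finite-dimensional summands to the first term.

On $\operatorname{supp}\beta_i$ we have $D_R=D_i+o(1)$, and commutators with the cutoffs are $O(1/R)$. So $D_RQ_R=1+o(1)$ and $Q_RD_R=1+o(1)$. The same estimates hold in the Sobolev norms, which gives regularity. ∎

We record three consequences.

(i) If $P$ is constant at a soliton $p$, uniqueness makes the zero independent of $t$. It is a nondegenerate soliton $p\#v$.

(ii) In general, the zero has the required limits. Along an end, any limit of its $t$-translates is close to a preglued constant trajectory. By uniqueness it equals $p\#v$, or $p$ if the end is not adjacent to $Z$. The convergence is exponential by nondegeneracy. Along the sides, exponential decay follows from (3.2).

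(iii) Replacing the limits $p$ by $p\#v$ at both ends adjacent to $Z$ preserves the virtual dimension. Indeed, take any map with the given limits, and make its linearized operator invertible by adding finite-dimensional summands. The operator $Q_R$ then inverts the preglued operator with the same summands.

### 5.3. Proof of Proposition 5.1

*Step 1: generators.* Apply Lemmas 3.1–3.3 to the solitons of a pair involving $Z_R$, regarded as constant trajectories. As $R\to\infty$, they subconverge uniformly to a soliton $p$ for some $\Lambda_n$ followed by a cap soliton $v$ with $n(v)=n$. By Lemma 5.2, for large $R$ the solitons are exactly the $p\#v$. This gives the identifications.

The exponential decay on the collar also gives
$$\operatorname{Act}(p\#v)=\pm R\,h_{n(v)}+O(1),$$
with the sign $+$ in $\hom(T,Z_R)$ and $-$ in $\hom(Z_R,T)$.

*Step 2: different critical points.* For any matrix coefficient, Step 1 gives
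$$\operatorname{Act}(p_0)-\sum_{k\ge1}\operatorname{Act}(p_k)=R\,(h_{n(v_-)}-h_{n(v_+)})+O(1).\tag{5.1}$$
By Lemma 3.1, there are no solutions for large $R$ if $h_{n(v_-)}<h_{n(v_+)}$.

*Step 3: the same critical point.* Suppose that $n(v_-)=n(v_+)=n$. Let $P_i$ be rigid solutions contributing to a fixed coefficient, with $R_i\to\infty$. Now (5.1) is bounded, so Lemma 3.1 gives uniform energy bounds. By Lemma 3.3, $P_i$ is exponentially close to $x_n$ in the middle of the collar, uniformly in $t$.

Cut the surface along $s=R_i/2$. Along any sequence of $t$-translations in the thin part, each half subconverges to a solution of its own problem with $R=\infty$. The convergence is uniform in $s$ on bounded intervals of $t$. The integrals of $|\partial_tP_i|^2$ are bounded, and there are finitely many solitons, so the usual breaking argument applies to each half.

The inner half converges to a possibly broken solution for $\Lambda_n$. The outer half converges to a possibly broken cap trajectory from $v_-$ to $v_+$. If $v_-\ne v_+$, the action drops strictly along this trajectory, so $v_->v_+$. This proves the vanishing statement.

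If $v_-=v_+=v$, the cap trajectory is constant, and the outer half converges to $v$ uniformly in $t$. By (iii), the inner limit has the virtual dimension of a rigid solution. The data for $\Lambda_n$ are regular, so this limit is an unbroken rigid solution $P$.

Thus $P_i$ approaches the preglued map $P_{R_i}$ uniformly on the whole surface, after a translation in the case of strips. By Lemma 3.2 it does so in the norm $\|\cdot\|_1$. For large $i$ it is therefore the solution provided by Lemma 5.2.

Conversely, that lemma and (ii) produce one rigid solution from each $P$, and different $P$ give different solutions. So the two coefficients agree. There are finitely many coefficients, and the proposition follows. ∎

## 6. Koszul Duality and Seidel's Spectral Sequence

We use two algebraic facts [Sei08, Lemmas 1.16 and 2.12]. First, the complexes $\hom$ between modules preserve quasi-isomorphisms in both variables. Second, the Yoneda map
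$$N(U_j)\to\hom_{\mathscr Q}((U_j)_{\mathscr B},N)$$
is a quasi-isomorphism, and likewise for left modules.

The assignment $Z\mapsto Z_{\mathscr B}$ is an $A_\infty$-functor, with first-order term
$$r_{Z,T}:\hom(Z,T)\to\hom_{\mathscr Q}(Z_{\mathscr B},T_{\mathscr B}),\qquad y\mapsto\mu(y,\cdot,\dots,\cdot).$$
Functoriality on cohomology gives the following observation.

(∗) *Suppose that multiplication by a closed morphism $Z\to Z'$ gives quasi-isomorphisms $Z_{\mathscr B}\to Z'_{\mathscr B}$ and $\hom(Z',T)\to\hom(Z,T)$. Then $r_{Z,T}$ is a quasi-isomorphism if and only if $r_{Z',T}$ is.*

### 6.1. Quasi-units

Put $U_n'=\Lambda_{x_n,\pi}$, and let $T$ be $Y$ or some $S_k$. Take any data for the list $U_m,\dots,U_1,U_n',T$. Let $e\in\hom(U_n,U_n')$ represent the generator from Lemma 4.3.

**Lemma 6.1.** *Multiplication by $e$ gives quasi-isomorphisms $\hom(U_n',T)\to\hom(U_n,T)$ and $(U_n)_{\mathscr B}\to(U_n')_{\mathscr B}$. Consequently $r_{U_n',T}$ is a quasi-isomorphism.*

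*Proof.* For the first map, consider the list $U_n,U_n',T$. By Proposition 4.1 we may give $T$ a collar with $\varphi=0$. By Proposition 5.1 the map is then filtered by types. Its graded pieces are the same map with $T$ replaced by thimbles $\Lambda_{x_l,0}$. If $l\ne n$, both complexes are acyclic, because the rays are disjoint. If $l=n$, the map is a quasi-isomorphism, because $e\cdot e=e$.

For the second map, evaluate at $U_j$.

- If $j>n$, apply the same argument to the list $U_j,U_n,U_n'$, giving $U_j$ a collar with $\varphi=2\pi$.
- If $j=n$, the map sends the unit to $e$.
- If $j<n$, the source is zero. The ray of $U_j$ stays below height $H(x_n)$, so the target is acyclic by Lemma 4.3.

The last assertion follows from (∗) and the Yoneda lemma. ∎

### 6.2. Generation

**Proposition 6.2.** *If $Z\prec T$ are among $X,S_1,\dots,S_m,Y$, then $r_{Z,T}$ is a quasi-isomorphism.*

*Proof.* Consider the list $U_m,\dots,U_1,Z,T$. By Proposition 4.1 and (∗), we may give $Z$ a collar with $\varphi=\pi$. Put $N=(Z_R)_{\mathscr B}$.

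By Proposition 5.1, the types greater than $v$ span a submodule $N_{>v}$. The types at most $v$ span a subcomplex of $\hom(Z_R,T)$, which $r_{Z_R,T}$ maps into $\hom_{\mathscr Q}(N/N_{>v},T_{\mathscr B})$. So $r_{Z_R,T}$ is a filtered map. Its graded pieces are the maps $r_{U'_{n(v)},T}$, which are quasi-isomorphisms by Lemma 6.1. ∎

### 6.3. Proof of Theorem 1.1(1)

For $k<l$, the map $r_{S_k,S_l}$ is a quasi-isomorphism by Proposition 6.2.

For $k\ge l$, filter $\hom_{\mathscr Q}((S_k)_{\mathscr B},(S_l)_{\mathscr B})$ by the length of the chain of objects of $\mathscr B$. By (4.1), only chains from $U_l$ to $U_k$ contribute. There are none if $k>l$. If $k=l$, only the trivial chain occurs, and the cohomology is spanned by the identity. This agrees with $\hom_{\mathscr A}(S_k,S_l)$. ∎

### 6.4. Proof of Theorem 1.1(2)

The assertion does not depend on the perturbation of (1.2). Indeed, by Lemma 3.3 the generators have action $R\,H(x_j)+O(1)$. By Lemma 3.1, continuation maps between two allowed perturbations, and the homotopies between their composites and the identity, lower the action by a bounded amount. For large $R$ they therefore preserve the geometric filtration.

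Now give $X$ a collar with $\varphi=\pi$. The Floer datum for $(X_R,Y)$ has $\alpha\equiv0$. So $\hom(X_R,Y)$ is the complex $CF_R(X,Y)$, after shifting $R$ by a constant. Since $h_n=-H(x_n)$, the subcomplex $CF_R^{(n)}$ is spanned by the types with $n(v)\ge n$.

Let $N=(X_R)_{\mathscr B}$, and let $N_n$ be the submodule spanned by the types with $n(v)<n$. The proof of Proposition 6.2 shows that the first arrow in
$$CF_R^{(n)}\to\hom_{\mathscr Q}(N/N_n,Y_{\mathscr B})\leftarrow\hom_{\mathscr Q}(N/N_n,F^nY_{\mathscr B})\to\hom_{\mathscr Q}(N,F^nY_{\mathscr B})$$
is a quasi-isomorphism. The other two arrows are inclusions, with cokernels
$$\hom_{\mathscr Q}(N/N_n,\,Y_{\mathscr B}/F^nY_{\mathscr B})\qquad\text{and}\qquad\hom_{\mathscr Q}(N_n,\,F^nY_{\mathscr B}).$$
By Lemma 6.1, $N/N_n$ is an iterated extension of modules quasi-isomorphic to $(U_j)_{\mathscr B}$ with $j\ge n$. The same holds for $N_n$ with $j<n$. So both cokernels are acyclic, by the Yoneda lemma.

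Finally, Proposition 4.1 gives a quasi-isomorphism $X_{\mathscr B}\to N$, and hence quasi-isomorphisms
$$\hom_{\mathscr Q}(N,F^nY_{\mathscr B})\to\hom_{\mathscr Q}(X_{\mathscr B},F^nY_{\mathscr B}).$$
All these maps are compatible with the inclusions as $n$ varies. Over a field, a filtered quasi-isomorphism of finitely filtered complexes has a filtered homotopy inverse. We may therefore compose the zigzag into a single filtered quasi-isomorphism. ∎

By (4.1), $(S_n)_{\mathscr B}$ is quasi-isomorphic to the one-dimensional module supported at $U_n$. For every $N\in\mathscr Q$ it follows that
$$F^nN/F^{n+1}N\simeq N(U_n)\otimes(S_n)_{\mathscr B}.\tag{6.1}$$
Together with Proposition 6.2, this identifies the common $E_1$-page with the left side of (1.1).

### 6.5. Proof of Theorem 1.1(3)

For $N\in\mathscr Q$, consider the evaluation map
$$\operatorname{ev}_N:N\to\hom_{\mathscr P}\big(\hom_{\mathscr Q}(N,\Delta),\Delta\big).$$
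It is natural in $N$, and both sides preserve short exact sequences and quasi-isomorphisms.

Take $N=(S_k)_{\mathscr B}$. By part (1), $\hom_{\mathscr Q}(N,\Delta)$ is quasi-isomorphic to the left Yoneda module of $S_k$, with the identity as generator. By the Yoneda lemma, evaluation at the identity is a quasi-isomorphism from the target of $\operatorname{ev}_N$ to $N$. It is a left inverse of $\operatorname{ev}_N$, so $\operatorname{ev}_N$ is a quasi-isomorphism. By (6.1), the same holds for every $N\in\mathscr Q$.

The operations with $X$ as a middle label form a closed bimodule map ${}_{\mathscr A}X\otimes X_{\mathscr B}\to\Delta$. Its two adjoints are
$$\tau:{}_{\mathscr A}X\to\hom_{\mathscr Q}(X_{\mathscr B},\Delta)\qquad\text{and}\qquad X_{\mathscr B}\to\hom_{\mathscr P}({}_{\mathscr A}X,\Delta).$$
The first-order terms of $\tau$ are the maps $r_{X,S_k}$, so $\tau$ is a quasi-isomorphism by Proposition 6.2. The second adjoint is the map in the theorem. It equals $\tau^*\circ\operatorname{ev}_{X_{\mathscr B}}$, and is therefore a quasi-isomorphism. ∎

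## References

[CDGG24] B. Chantraine, G. Dimitroglou Rizell, P. Ghiggini and R. Golovko, *Geometric generation of the wrapped Fukaya category of Weinstein manifolds and sectors*, Ann. Sci. Éc. Norm. Supér. 57 (2024); arXiv:1712.09126.

[FJY18] H. Fan, W. Jiang and D. Yang, *Fukaya category of Landau–Ginzburg model*, arXiv:1812.11748.

[GMW15] D. Gaiotto, G. Moore and E. Witten, *Algebra of the infrared: string field theoretic structures in massive $\mathcal N=(2,2)$ field theory in two dimensions*, arXiv:1506.04087.

[GPS24] S. Ganatra, J. Pardon and V. Shende, *Sectorial descent for wrapped Fukaya categories*, J. Amer. Math. Soc. 37 (2024); arXiv:1809.03427.

[GT01] D. Gilbarg and N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[Hay15] A. Haydys, *Fukaya–Seidel category and gauge theory*, J. Symplectic Geom. 13 (2015); arXiv:1010.2353.

[MS12] D. McDuff and D. Salamon, *$J$-holomorphic Curves and Symplectic Topology*, 2nd ed., Amer. Math. Soc., 2012.

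[Sei08] P. Seidel, *Fukaya Categories and Picard–Lefschetz Theory*, European Math. Soc., 2008.

[Wan22] D. Wang, *The complex gradient flow equation and Seidel's spectral sequence*, arXiv:2209.02810.
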